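\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dt}{\partial_t}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\title{The optimal $L^p$ estimate for vector fields advected by a compressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract:}
We study a vector field which is transported by a compressible flow and diffused by a viscous stress with measurable coefficients. Mellet and Vasseur obtained a bound in $L^{2+\log_2(1/\kappa)}$, uniform in the density and in the advecting velocity, where $\kappa<1/2$ measures the second viscosity. We find the best exponent for every $\kappa<1$. It is explicit, it behaves like $18/\kappa^2$ for small $\kappa$, and it is attained. Every larger exponent fails for a solution with bounded density and no force.

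The counterexample is an instance of a general fact: for any convex class of viscosities, a suitable flow turns the failure of $L^p$-dissipativity into blow-up in $L^p$. For the symmetric gradient, this shows that integrability improves if the viscosities are bounded, and does not improve in general. For constant viscosities, we also prove that the planar criterion of Cialdea and Maz'ya for $L^p$-dissipativity is not sufficient in dimension three.}

\section{Introduction}

Let $u(t,x)\in\R^3$ solve, on $(0,T)\times\R^3$,
\begin{equation}\label{sys}
\begin{array}{l}
\dt(\rho u)+\Div(\rho\, u\otimes v)-\Div S(\na u)=\rho F+\Div(\rho G),\\[2pt]
\dt\rho+\Div(\rho v)=0,
\end{array}
\end{equation}
with initial values $\rho_0,u_0$. The density $\rho\ge0$ may vanish, and nothing is assumed on the velocity $v$. We write $(\na u)_{ij}=\partial_ju_i$ and consider two laws for the stress:
$$
\mbox{(I)}\quad S(\xi)=2\mu\,\xi+\lambda(\tr\xi)I,\qquad\qquad
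\mbox{(II)}\quad S(\xi)=\mu(\xi+\xi^T)+\lambda(\tr\xi)I .
$$
The viscosities are measurable functions of $(t,x)$ with
\begin{equation}\label{visc}
\mu\ge1,\qquad \nu=2\mu+3\lambda\ge1 .
\end{equation}

In \cite[Theorem 2]{MV}, Mellet and Vasseur treat the law (I) under the condition
\begin{equation}\label{kappa}
3|\lambda|\le\kappa\nu
\end{equation}
with $0<\kappa<1/2$. They show by De Giorgi's method that $u$ is locally in $L^{2+\log_2(1/\kappa)}$, and they leave the law (II) as an open problem. Our aim is to find the exact amount of integrability for both laws.

By a \emph{class} $\K$ we mean one of the two laws, together with a nonempty closed convex set of pairs $(\mu,\lambda)$ satisfying (\ref{visc}). Its \emph{critical exponent} $m_*(\K)\in[2,\infty]$ is the supremum of the $m\ge2$ such that
\begin{equation}\label{diss}
\int_{\R^3}S(\na U):\na(|U|^{m-2}U)\,dx\ge0
\end{equation}
for all $U\in C_c^\infty(\R^3;\R^3)$ and all smooth viscosities with values in $\K$. The class of \cite{MV}, given by (I), (\ref{visc}) and (\ref{kappa}), is denoted by $\K_\kappa$. For $0<\kappa<1$ we set
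\begin{equation}\label{mk}
m_\kappa=2+A+\sqrt{A^2+2A},\qquad A=\frac{9(1-\kappa)}{\kappa^2}.
\end{equation}
Thus $m_\kappa$ is the larger root of $\kappa^2(m-2)^2=18(1-\kappa)(m-1)$. At $\kappa=1/2$ it equals $38.97\ldots$, whereas $2+\log_2(1/\kappa)=3$.

As in \cite{MV}, we work with solutions defined by energy inequalities. We say that $u$ is \emph{suitable} if $u\in L^2(0,T;L^6)$, if
$$
\E=\int\rho_0|u_0|^2+\sup_t\int\rho|u|^2+\int_0^T\!\!\int(\mu+\nu)|\na u|^2<\infty,
$$
and if the following holds for all $t_1<t_2$ in a set of full measure containing $0$:
\begin{equation}\label{suit}
\Big[\int\rho\,\phi(|u|)\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int S(\na u):\na(hu)
\le\int_{t_1}^{t_2}\!\!\int\big(\rho F\cdot hu-\rho G:\na(hu)\big).
\end{equation}
Here $h=h(|u|)$, where $h(z)$ is any nondecreasing Lipschitz function that vanishes near $0$ and has $h$ and $zh'$ bounded, and $\phi'(z)=zh(z)$, $\phi(0)=0$. The density may be a positive measure, of finite or infinite mass. In that case $\rho$ stands for its absolutely continuous part in all terms involving $F$ or $G$.

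\begin{theo}\label{th:est}
Let $0<T\le\infty$, and assume one of the following:
\begin{itemize}
\item[(a)] $\K=\K_\kappa$ with $0<\kappa<1$, and $2<m\le m_\kappa$;
\item[(b)] $\K$ is a bounded class, for either law, and $2<m<m_*(\K)$.
\end{itemize}
Let $u$ be a suitable solution with viscosities in $\K$. Suppose that
$$
f=\rho^\alpha|F|+\rho^{1+\alpha}|G|^2/\nu\in L^p(0,T;L^q(\R^3)),
$$
where $\alpha\in[0,1]$ and $p,q\in[1,\infty]$ satisfy
\begin{equation}\label{pq}
\frac1p\le1-\alpha+\frac1m,\qquad \frac3q-\frac1p=3\alpha-1 .
\end{equation}
Then:
\begin{itemize}
\item If $\int\rho_0|u_0|^m<\infty$, for instance if $u_0\in L^\infty$, then
\begin{equation}\label{concl}
\sup_{0<t<T}\int\rho|u|^m+\int_0^T\|u\|_{L^{3m}(\R^3)}^m\,dt\le C .
\end{equation}
The constant depends only on $\K,m,\alpha,p,q,\E$, $\|f\|_{L^pL^q}$ and $\int\rho_0|u_0|^m$. In particular $u\in L^m((0,T)\times B)$ for every ball $B$.
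\item If instead $\rho\in L^\infty(0,T;L^r(\R^3))$ for some $r>3/2$, then the left-hand side of (\ref{concl}) is finite on $(t_0,T)$ for every $t_0>0$.
\end{itemize}
\end{theo}

All suprema in time are essential suprema. When $T<\infty$, $f$ may of course have a time exponent larger than $p$. Our second result is the converse.

\begin{theo}\label{th:blow}
Let $\K$ be any class and $m>m_*(\K)$. There exist $T<\infty$ and a suitable solution of (\ref{sys}) with $F=G=0$, bounded viscosities in $\K$, $u_0\in C_c^\infty$, and a density $0<\rho\le1$ of finite mass, such that
$$
\int_0^T\!\!\int_{B_1}|u|^m\,dx\,dt=\infty .
$$
The solution and the coefficients are smooth on $[0,T)\times\R^3$, except at a sequence of times increasing to $T$, across which $\rho$ and $u$ are continuous.
\end{theo}

The third result evaluates the critical exponent.

\begin{theo}\label{th:val}
\begin{itemize}
\item[(i)] For $0<\kappa<1$ we have $m_*(\K_\kappa)=m_\kappa$.
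\item[(ii)] If $\K$ is bounded, then $m_*(\K)>2$. If the law is (II) and $\K$ contains a half-line $\{s(\mu_0,\lambda_0):s\ge1\}$, then $m_*(\K)=2$.
\item[(iii)] Let $\K$ be a single point, so that $\Div S(\na u)$ is a positive multiple of $\Delta u+\tau\na\Div u$. If $\tau\ne0$, then
$$
\Big(1-\frac2{m_*}\Big)^2<1-\Big(\frac\tau{2+\tau}\Big)^2 .
$$
\end{itemize}
\end{theo}

In the setting of \cite{MV}, the bound in $L^m((0,T)\times B)$ therefore holds \emph{if and only if} $m\le m_\kappa$. Since $m_\kappa\to2$ as $\kappa\to1$, nothing is gained when $\kappa\ge1$. For the symmetric gradient, the analogue of the theorem of \cite{MV} holds with bounded viscosities. It is false for every $m>2$ under the sole assumption $\mu\ge1$, even when $\lambda=0$.

\medskip
Let us comment on (\ref{pq}). The statement in \cite{MV} asks for $p>1/(1-\alpha)$ and $2/p+3/q<2$. However, the exponents to which H\"older's inequality is applied in Step 4 of that paper also satisfy the equality in (\ref{pq}). Theorem \ref{th:est} covers all of those exponents.

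The two inequalities of \cite{MV} alone are not enough. Take $T=1$, the law (I), $\mu=1$, $\lambda=0$, $v=0$, $G=0$ and
$$
\rho=|x|^{-2}\un_{B_2},\qquad u=t\,\chi(x)|x|^{-\sigma}e_1,\qquad 0<\sigma<1/2,
$$
where $\chi\in C_c^\infty(B_2)$ equals $1$ near $0$. This is a suitable solution with $|F|\le C|x|^{-\sigma}$, so that $f\in L^\infty L^q$ whenever $\sigma<3/q-2\alpha$. For $\alpha=\sigma=1/4$, $p=\infty$, $q=2$, both inequalities hold and every $\kappa$ is allowed, but $u\notin L^{12}_{\rm loc}$. With $\sigma=1/m$, the same example shows that the inequality in (\ref{pq}) is necessary for (\ref{concl}).

\subsection{Motivation: compressible Navier--Stokes equations}

The barotropic Navier--Stokes system is (\ref{sys}) with $v=u$, $F=0$ and $G=-\rho^{\gamma-1}I$, $\gamma\ge1$. Taking $\alpha=1$ and $p=m$ in Theorem \ref{th:est}, we get:

\begin{coro}
Let $\K$ and $m$ be as in Theorem \ref{th:est}, and let $T<\infty$. If a suitable solution of the barotropic system has $\rho\in L^\infty(0,T;L^r)$ with $r=6\gamma m/(2m+1)$, then $u\in L^m(t_0,T;L^{3m})$ for all $t_0>0$.
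\end{coro}

Here $r<3\gamma$, while the corresponding corollary of \cite{MV} requires $r>3\gamma$.

For regular solutions and constant viscosities, the multiplier $|u|^{m-2}u$ is classical; see Hoff \cite{Hoff}. It is the origin of the restrictions $\lambda<7\mu$ and $\lambda<29\mu/3$ in the blow-up criteria of Sun, Wang and Zhang \cite{SWZ} and of Wen and Zhu \cite{WZ}. For regular solutions this multiplier already yields an exponent of order $\kappa^{-2}$.

Inequality (\ref{diss}) is the $L^m$-dissipativity of Cialdea and Maz'ya \cite{CM06,CM13}. Dindo\v s, Li and Pipher \cite{DLP} developed it into notions of $p$-ellipticity for systems. They obtained sufficient conditions for variable Lam\'e coefficients and higher integrability for elliptic systems; see also \cite{CM21}. Lemma \ref{le:V} below is taken from this theory, and the algebra that follows it is of the same kind. Theorem \ref{th:est} adds the endpoint $m=m_\kappa$, and applies to solutions of finite energy with degenerate density and forces.

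The main new point is Theorem \ref{th:blow}. Dissipativity is by definition a condition for the $L^m$ norm to decrease, and there is no obvious reason for it to be necessary for mere finiteness. Singular solutions of parabolic systems are known, for instance those of Mooney \cite{Mo}, but they rely on specially designed coefficients. Theorem \ref{th:blow} applies even to the Lam\'e operator with constant coefficients. For the law (II) we have $\tau=(\mu+\lambda)/\mu>0$. Hence, for \emph{every} pair of constant viscosities, no $L^\infty$ bound holds uniformly in $v$.

Cialdea and Maz'ya proved that $(1-2/m)^2\le1-(\tau/(2+\tau))^2$ characterizes $L^m$-dissipativity in dimension two, and that it is necessary in dimension three \cite{CM06,CM13}. Its sufficiency in dimension three is listed as open in \cite{CMs} and \cite[Problem 43]{Ma}. Theorem \ref{th:val}(iii) gives a negative answer.

Three limitations should be stated. We have no closed formula for $m_*$ when the viscosities are constant. In case (b), we do not decide the endpoint $m=m_*$. Finally, $v\ne u$ in Theorem \ref{th:blow}, so that it restricts the estimates which ignore $v$, but does not produce a singular solution of the Navier--Stokes equations.

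\subsection{Idea of the proof}

For Theorem \ref{th:est} we use in (\ref{suit}) the Moreau--Yosida regularization of $|u|^m/m$. It has quadratic growth, and its dissipation is the sum of an $L^m$ dissipation and an $L^2$ dissipation. At $m=m_\kappa$ pointwise coercivity is lost in exactly one direction, and a null Lagrangian restores it after integration.

For Theorem \ref{th:blow}, observe that a fast flow can rearrange the values of $u$ at will. Suppose that the solution operators were bounded on $L^m$, uniformly in the flow. The largest norm reachable from a given datum would then be an equivalent norm, invariant under rearrangements and nonincreasing in time. Averaging it over rotations and dilations of the values of $u$, we recover the $L^m$ norm itself, and so (\ref{diss}) holds. Above $m_*$ there is therefore a flow which amplifies a constant vector on one set into a much larger average on a smaller set. We repeat this flow at smaller and smaller scales. A dilation of space then spreads each concentrated piece over the unit ball.

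\section{Consistency of the notion of suitable solutions}

We write $S[\xi]=S(\xi):\xi$. For both laws the bilinear form $S(\xi):\xi'$ is symmetric. Moreover $S[\xi]\ge\min(2\mu,\nu)|\xi|^2$ for (I), and the same holds for (II) with the symmetric part of $\xi$ on the right. Let $\dot H^1=\{V\in L^6:\na V\in L^2\}$. By Korn's inequality,
\begin{equation}\label{korn}
\int S[\na V]\ge\frac12\int|\na V|^2\qquad\mbox{for }V\in\dot H^1 .
\end{equation}

\begin{lemm}\label{le:cons}
Let $u\in L^2(0,T;L^6)$ be a smooth solution of (\ref{sys}) with $\E<\infty$ and bounded viscosities. Assume that $v,F,G$ vanish for large $|x|$. Then (\ref{suit}) holds with equality.
\end{lemm}

\pf Multiply the equation by $\chi(x/R)h(|u|)u$, where $\chi\in C_c^\infty$ equals $1$ on $B_1$, and use the continuity equation. For large $R$, the only term containing $\na\chi$ is bounded by $C\int\|\na u\|_{L^2(|x|>R)}\|u\|_{L^6}\,dt$. It tends to $0$ as $R\to\infty$. \qed

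In \cite{MV} the dissipation $S(\na u):\na(hu)$ is replaced by
\begin{equation}\label{MVdiss}
D_h=\nu h|\na u|^2+|u|h'\Big(\nu\big|\na|u|\big|^2+\lambda\,\Div u\;\frac u{|u|}\cdot\na|u|\Big).
\end{equation}
This is a lower bound for the dissipation when $\lambda\le0$, but not when $\lambda>0$, so we keep the exact expression. Theorem \ref{th:est}(a) also holds for solutions defined with $D_h$; see the remark at the end of Section \ref{se:est}.

\section{Main propositions}

For $m>2$ and $\eps>0$, define $g=g_\eps$ on $[0,\infty)$ by
$$
g(z)=\frac{a^{m-2}}{1+\eps a^{m-2}},\qquad\mbox{where } z=a+\eps a^{m-1},\quad a\ge0 .
$$
Since $zg(z)=a^{m-1}$ and $1\le d\log z/d\log a\le m-1$, we have
\begin{equation}\label{g}
0\le g\le\min(z^{m-2},1/\eps),\qquad 0\le zg'\le(m-2)g,\qquad g\uparrow z^{m-2}\ \mbox{ as }\eps\downarrow0 .
\end{equation}
We set $\varpi=1$ in the endpoint case $m=m_\kappa$ of (a), and $\varpi=\nu$ otherwise. In both cases (a) and (b), $\mu+|\lambda|\le C\nu$.

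\begin{prop}[coercivity]\label{pr:coer}
Assume (a) or (b). There is $c=c(\K,m)>0$ such that
$$
\int S(\na u):\na\big(g(|u|)u\big)\ge c\int\varpi\,g(|u|)|\na u|^2
$$
for all $\eps>0$, all measurable viscosities in $\K$, and all $u\in\dot H^1$ with $\int\nu|\na u|^2<\infty$.
\end{prop}

\begin{prop}[gain of one power]\label{pr:mom}
Under the assumptions of the first part of Theorem \ref{th:est}, suppose that
$$
J=\iint_{\{|u|>1\}}\nu|u|^{m-3}|\na u|^2<\infty .
$$
Then (\ref{concl}) holds and $\iint\varpi|u|^{m-2}|\na u|^2\le C$, where the constants also depend on $J$.
\end{prop}

For the counterexample we fix a constant stress $S_0$ of the class $\K$. A \emph{control} on $[0,s_0]$ is a pair $(b,S)$ depending on $(s,y)\in[0,s_0]\times\R^3$, which is constant in $s$ on each of finitely many intervals and has the following properties. The field $b$ is smooth in $y$, divergence free and compactly supported. The stress $S$ has smooth viscosities in $\K$ and equals $S_0$ outside a compact set. We consider
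\begin{equation}\label{model}
\varrho\,(\partial_sw+b\cdot\na w)=\Div S(\na w)
\end{equation}
in two situations. In the first, $\varrho\equiv1$. In the second, $b$ is supported in $B_{20}$ and $\varrho=\bar\rho$, a fixed smooth integrable function with $0<\bar\rho\le1$ and $\bar\rho=1$ on $B_{20}$.

In both situations, (\ref{korn}) and Lions' theorem give a unique solution in $C([0,s_0];L^2(\varrho))\cap L^2(0,s_0;\dot H^1)$ for each datum in $L^2(\varrho)$, and
\begin{equation}\label{energy}
\int\varrho|w(s)|^2+\int_0^s\!\!\int|\na w|^2\le\int\varrho|w(0)|^2 .
\end{equation}
If $w(0)$ is smooth, local parabolic regularity shows that $w$ is smooth on each of the time intervals.

Let $\T$ consist of the identity and of the operators $w(0)\mapsto w(s_0)$ given by all controls when $\varrho\equiv1$. It is a semigroup of contractions of $L^2(\R^3;\R^3)$. Equation (\ref{model}) with $\varrho\equiv1$ is invariant under
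\begin{equation}\label{scal}
w\mapsto O\,w(s/r^2,O^{-1}y/r),\qquad r>0,\quad O\in SO(3),
\end{equation}
provided that the control is transformed accordingly. This does not change the values taken by the viscosities.

\begin{prop}[amplification]\label{pr:amp}
Let $m>m_*(\K)$. There are $P\in\T$, bounded sets $E,E'$ of positive measure, and unit vectors $e,e'$ such that
$$
\int_{E'}P(e\un_E)\cdot e'\,dy>|E|^{1/m}|E'|^{1-1/m}.
$$
\end{prop}

\begin{prop}[cascade]\label{pr:casc}
Let $m>m_*(\K)$. There is a solution $w$ of (\ref{model}) with $\varrho=\bar\rho$ on a bounded interval $[0,s_\infty)$ with the following properties. The pair $(b,S)$ is a control on every compact subinterval, the viscosities are bounded, and $w(0)\in C_c^\infty$. Moreover
\begin{equation}\label{casc}
\sum_n d_n^{-2}\int_{I_n}\!\int_{B_{d_n}}|w|^m=\infty,\qquad\quad
\int_0^{s_\infty}\!\!\!\int_{B_1}|w|^{5m/3}=\infty,
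\end{equation}
for some radii $d_n\le1$ and some disjoint compact intervals $I_n\subset(0,s_\infty)$ which accumulate only at $s_\infty$.
\end{prop}

\section{Proof of Propositions \ref{pr:coer} and \ref{pr:mom}}\label{se:est}

\paragraph{Step 1: A quadratic form.}
For $0<\theta<1$, a matrix $\xi$ and a unit vector $\omega$, let
$$
Q_\theta(\xi,\omega)=S[\xi]-\theta^2S[\omega\otimes\xi^T\omega].
$$
For a vector field $V$ we write $Q_\theta(V)=Q_\theta(\na V,V/|V|)$, extended by $0$ where $V=0$. Note that $Q_\theta$ is nonincreasing in $\theta$.

Let $\theta=1-2/m$, $V=|U|^{m/2-1}U$ and $\omega=V/|V|$. Then
$$
\na U=|V|^{-\theta}(\na V-\theta\,\omega\otimes\na|V|),\qquad
\na(|U|^{m-2}U)=|V|^{\theta}(\na V+\theta\,\omega\otimes\na|V|).
$$
Since $S$ is symmetric and $\na|V|=(\na V)^T\omega$, we get
\begin{equation}\label{UV}
S(\na U):\na(|U|^{m-2}U)=Q_\theta(V).
\end{equation}

\begin{lemm}[see \cite{CM06}]\label{le:V}
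Let $m>2$ and $\theta=1-2/m$, and fix bounded measurable viscosities. Then (\ref{diss}) holds for all $U\in C_c^\infty$ if and only if $\int Q_\theta(V)\ge0$ for all $V\in\dot H^1$.
\end{lemm}

\pf One implication is (\ref{UV}). For the other, let $V\in C_c^\infty$ and use $U=(|V|^2+\delta^2)^{-\theta/2}V$ in (\ref{diss}). The integrand is bounded by $C|\na V|^2$ and tends to $Q_\theta(V)$ as $\delta\to0$. We conclude by density. Indeed $V\mapsto\int Q_\theta(V)$ is continuous on $\dot H^1$, because $\na V=0$ almost everywhere on $\{V=0\}$. \qed

In particular, the exponents for which (\ref{diss}) holds form an interval.

\paragraph{Step 2: Positivity of the form.}
We show that under (a) or (b), with $\theta=1-2/m$,
\begin{equation}\label{Qpos}
\int Q_\theta(V)\ge c\int\varpi|\na V|^2\qquad\mbox{for }V\in\dot H^1\mbox{ with }\int\nu|\na V|^2<\infty .
\end{equation}
For $\theta<\theta_1$ we shall use the identity
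\begin{equation}\label{interp}
Q_\theta=(\theta/\theta_1)^2\,Q_{\theta_1}+\big(1-(\theta/\theta_1)^2\big)S[\xi].
\end{equation}

In case (b), choose $m_1\in(m,m_*)$. Inequality (\ref{diss}) at the exponent $m_1$ extends to measurable viscosities by mollification, since $\K$ is closed and convex. Lemma \ref{le:V}, (\ref{interp}) and (\ref{korn}) then give (\ref{Qpos}).

In case (a), we may take $\omega=e_1$ by isotropy. Put $X=\xi_{11}$, $Y=\xi_{22}+\xi_{33}$ and $k=3\lambda/\nu\in[-\kappa,\kappa]$. Then $2\mu=(1-k)\nu$, $\mu+\lambda=(3-k)\nu/6$ and $2\mu+\lambda=(3-2k)\nu/3$. Completing the square in $Y$, we find
\begin{eqnarray}
Q_\theta&=&2\mu\Big[(1-\theta^2)(\xi_{12}^2+\xi_{13}^2)+\xi_{21}^2+\xi_{31}^2+\xi_{23}^2+\xi_{32}^2+\tfrac12(\xi_{22}-\xi_{33})^2\Big]\nonumber\\
&&+\,(\mu+\lambda)\Big(Y+\frac{\lambda X}{\mu+\lambda}\Big)^2+(2\mu+\lambda)\big(\Theta(k)-\theta^2\big)X^2,\label{square}
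\end{eqnarray}
where
$$
\Theta(k)=\frac{\mu\nu}{(\mu+\lambda)(2\mu+\lambda)}=1-\frac{2k^2}{(3-k)(3-2k)} .
$$
By (\ref{mk}), $\theta_\kappa=1-2/m_\kappa$ satisfies $\theta_\kappa^2=\Theta(\kappa)<\Theta(-\kappa)$.

The form $q_k=Q_{\theta_\kappa}/\nu$ is an affine function of $k$. By (\ref{square}), $q_{-\kappa}$ is positive definite, and $q_\kappa$ is nonnegative with kernel spanned by
$$
\xi_0=\mathrm{diag}(1,-\gamma/2,-\gamma/2),\qquad \gamma=\frac{2\kappa}{3-\kappa}\in(0,1).
$$
Hence $q_k\ge0$ for $|k|\le\kappa$. If $m<m_\kappa$, then (\ref{Qpos}) follows from (\ref{interp}) and $S[\xi]\ge(1-\kappa)\nu|\xi|^2$.

For $m=m_\kappa$ we use the null Lagrangian
$$
N(\xi)=(\tr\xi)^2-\tr(\xi^2),\qquad \int N(\na V)=0\quad\mbox{for }V\in\dot H^1 .
$$
Since $N(\xi_0)=-2\gamma+\gamma^2/2<0$, the form $q_\kappa-\delta N$ is positive definite for small $\delta>0$. So is $q_{-\kappa}-\delta N$. Thus $q_k-\delta N\ge c|\xi|^2$ for all $|k|\le\kappa$. As $\nu\ge1$ and $q_k\ge0$, we obtain
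$$
Q_{\theta_\kappa}(V)\ge\delta N(\na V)+c|\na V|^2,
$$
and (\ref{Qpos}) follows by integration.

\paragraph{Step 3: Proof of Proposition \ref{pr:coer}.}
Write $u=a+\eps W$ with $a\in\R^3$ and $W=|a|^{m-2}a$, so that $W=g(|u|)u$. The vectors $a$, $W$ and $V=|a|^{m/2-1}a$ are $C^1$ Lipschitz functions of $u$ which vanish at $0$. They are therefore admissible in (\ref{Qpos}). By (\ref{UV}),
$$
S(\na u):\na W=Q_\theta(V)+\eps S[\na W].
$$
We have $\int S[\na W]\ge c\int\nu|\na W|^2$, by the pointwise bound in case (a) and by (\ref{korn}) in case (b). Also $|\na V|\ge|a|^{m/2-1}|\na a|$ and $|\na W|\ge|a|^{m-2}|\na a|$. Hence
$$
\int S(\na u):\na W\ge c\int\varpi|a|^{m-2}(1+\eps|a|^{m-2})|\na a|^2 .
$$
It remains to use $|\na u|\le(m-1)(1+\eps|a|^{m-2})|\na a|$. \qed

\paragraph{Step 4: The energy inequality.}
Let $K\ge1$. We apply (\ref{suit}) with
$$
h=(g-g(K))_+=g-\min(g,g(K)).
$$
Set $Z=g(|u|)^{1/2}|u|\le|u|^{m/2}$ and
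$$
\mathcal X=\sup_t\int\rho Z^2+\iint\varpi\,g(|u|)|\na u|^2 .
$$
This quantity is finite because $g\le1/\eps$. The constants $c,C$ below do not depend on $\eps$ or $K$.

By (\ref{g}), $|\na Z|^2\le Cg|\na u|^2$, so that $\int\|Z\|_{L^6}^2\,dt\le C\mathcal X$. We also have
$$
\frac{Z^2}m-\frac{K^{m-2}|u|^2}2\le\phi(|u|)\le\frac{|u|^m}m,\qquad
\big|\na\big(\min(g,g(K))u\big)\big|\le CK^{m-2}|\na u| .
$$
The force terms vanish where $|u|\le K$. Elsewhere, Young's inequality and $g|u|=Z^2/|u|$ give
$$
\rho|F||hu|+\rho|G||\na(hu)|\le C\rho^{1-\alpha}f\frac{Z^2}{|u|}+C\nu|u|^{m-3}|\na u|^2 .
$$
Together with Proposition \ref{pr:coer}, these bounds yield
\begin{equation}\label{X}
c\,\mathcal X\le\int\rho_0|u_0|^m+CK^{m-2}\E+CJ+C\mathcal I,\qquad
\mathcal I=\iint_{\{|u|>K\}}\rho^{1-\alpha}f\frac{Z^2}{|u|}.
\end{equation}

\paragraph{Step 5: The forces.}
Let $\beta=1-1/p\in[0,1]$. Condition (\ref{pq}) reads $1/q=\alpha-\beta/3$ and $\alpha-\beta\le1/m$.

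If $\beta\ge\alpha$, write $\rho^{1-\alpha}Z^2=\rho^{\beta-\alpha}(\rho Z^2)^{1-\beta}Z^{2\beta}$. We have $\int_{\{|u|>K\}}\rho\le\E$ and $1/q+(\beta-\alpha)+(1-\beta)+\beta/3=1$. H\"older's inequality in $x$ and then in $t$ gives
$$
\mathcal I\le CK^{-1}\|f\|_{L^pL^q}\,\E^{\beta-\alpha}\,\mathcal X .
$$
This term is absorbed in (\ref{X}) when $K$ is large.

If $\beta<\alpha$, take $K=1$ and set $\delta=\alpha-\beta\in(0,1/m]$. Where $|u|>1$ we have $Z^{2\delta}\le|u|$, and therefore $\rho^{1-\alpha}Z^2/|u|\le(\rho Z^2)^{1-\alpha}Z^{2\beta}$. H\"older's inequality now gives
$$
\mathcal I\le C\|f\|_{L^pL^q}\,\mathcal X^{1-\delta}.
$$

In both cases $\mathcal X$ is bounded independently of $\eps$. Proposition \ref{pr:mom} follows by monotone convergence. \qed

\noindent{\bf Remark:} The same proof applies to the dissipation (\ref{MVdiss}), which is linear in $h$. It suffices to check that $D_g\ge c\nu g|\na u|^2$ for $m\le m_\kappa$. Let $n=|u|g'/g\in[0,m_\kappa-2]$ and $\sigma=\kappa n/3$. In the notation of Step 2,
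$$
D_g/(\nu g)\ge|\xi|^2+nX^2-\sigma|X(X+Y)| .
$$
The right-hand side is affine in $n$. At $n=m_\kappa-2$ it is positive definite as soon as $\sigma^2<2(n+1-\sigma)$. This holds because $\sigma^2=2(1-\kappa)(n+1)$ and $\sigma<\kappa(n+1)$.

\section{Proof of Propositions \ref{pr:amp} and \ref{pr:casc}}

\paragraph{Step 1: Rearranging by a fast flow.}
Let $\D$ be the group generated by the time-one maps of smooth, compactly supported, divergence-free fields. Let $\D_R$ be the subgroup generated by the fields supported in $B_R$. The next lemma is a classical type of result (compare \cite{BG}); a proof is given in Appendix \ref{ap:rear}.

\begin{lemm}\label{le:rear}
Let $(F_j)$ and $(G_j)$ be finite measurable partitions of $[-R,R]^3$ with $|F_j|=|G_j|$. For every $\delta>0$ there is $\Psi\in\D_{20R}$ such that $|\Psi(G_j)\triangle F_j|<\delta$ for all $j$.
\end{lemm}

\begin{lemm}\label{le:fast}
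Let $\Psi\in\D$ if $\varrho\equiv1$, or $\Psi\in\D_{20}$ if $\varrho=\bar\rho$. Let $w_0\in L^2(\varrho)$. There are controls with $S=S_0$ and arbitrarily short duration which take $w_0$ arbitrarily close to $w_0\circ\Psi^{-1}$ in $L^2(\varrho)$.
\end{lemm}

\pf By (\ref{energy}), it is enough to treat $w_0\in C_c^\infty$ and the flow $\Psi_s$ of a single field $b$. Use the drift $b/\delta$ during a time $\delta$. The function $\tilde w=w_0\circ\Psi_{s/\delta}^{-1}$ solves (\ref{model}) without the viscous term. The energy estimate for $w-\tilde w$ gives
$$
\|w(\delta)-\tilde w(\delta)\|_{L^2(\varrho)}^2\le C\int_0^\delta\|\na\tilde w\|_{L^2}^2\,ds=O(\delta).
$$
\qed

\paragraph{Step 2: A rearrangement invariant norm.}
In Steps 2--4 we assume that Proposition \ref{pr:amp} is false, and we fix $q\in(m_*,m)$. (There are no forces in this section, so the letter $q$ is free.)

The nine scalar entries of every $P\in\T$ are then of restricted weak type $(m,m)$, and they are bounded on $L^2$, with uniform constants. By the interpolation theorem of Stein and Weiss \cite{SW}, restricted weak type at two exponents implies strong type in between. Hence
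$$
\|w\|_*=\sup_{P\in\T}\|Pw\|_{L^q}
$$
defines a norm on $L^q$ with
\begin{equation}\label{star}
\|w\|_{L^q}\le\|w\|_*\le C\|w\|_{L^q},\qquad \|Pw\|_*\le\|w\|_*\quad\mbox{for }P\in\T .
\end{equation}

Lemma \ref{le:fast} and Fatou's lemma give $\|w\circ\Psi^{-1}\|_*\le\|w\|_*$ for $\Psi\in\D$ and $w\in L^2\cap L^q$. Equality holds because $\D$ is a group. By Lemma \ref{le:rear} and (\ref{star}), two simple functions of bounded support with the same distribution on $\R^3\setminus\{0\}$ thus have the same norm.

We can therefore define $\|\cdot\|_*$ for simple functions in $L^q(\Omega;\R^3)$, on any measure space $\Omega$, by copying them to $\R^3$. Two such functions can be copied jointly, so we obtain a norm equivalent to the $L^q$ norm, with the constants of (\ref{star}). It extends to $L^q(\Omega;\R^3)$ by density, and it depends only on the distribution on $\R^3\setminus\{0\}$. By (\ref{scal}), multiplying the measure by $a>0$ multiplies the norm by $a^{1/q}$.

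\paragraph{Step 3: Averaging over similarities.}
Let $\Omega_\Lambda=SO(3)\times[0,\Lambda]$ carry the measure $e^{-qz}\,dO\,dz$, where $dO$ is the Haar probability measure. Let $\Phi_\Lambda(O,z)=e^zO$. For $V\in L^q(\R^3;\R^3)$, the product $\Phi_\Lambda V$ is a function on $\Omega_\Lambda\times\R^3$, while $\Phi_\Lambda e_1$ is a function on $\Omega_\Lambda$. The following is an averaging over F\o lner sets of the group of similarities.

\begin{lemm}\label{le:fol}
For every $V\in L^q$, we have $\|\Phi_\Lambda V\|_*/\|\Phi_\Lambda e_1\|_*\to\|V\|_{L^q}$ as $\Lambda\to\infty$.
\end{lemm}

\pf We have $\|\Phi_\Lambda V\|_{L^q}=\Lambda^{1/q}\|V\|_{L^q}$ and $\|\Phi_\Lambda e_1\|_*\ge\Lambda^{1/q}$. The quotient is thus Lipschitz in $V$, uniformly in $\Lambda$. So we may assume that $V$ is simple, with $|\log|V||\le R$ where $V\ne0$.

The distributions of $\Phi_\Lambda V$ and $\Phi_\Lambda e_1$ are invariant under rotations. The logarithm $z$ of the modulus has, respectively, the densities
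$$
e^{-qz}\int|V|^q\,\un_{[0,\Lambda]}(z-\log|V|)\,dy\qquad\mbox{and}\qquad e^{-qz}\un_{[0,\Lambda]}(z).
$$
On $\{R\le z\le\Lambda-R\}$ the first distribution is exactly $\|V\|_{L^q}^q$ times the second. The remaining parts of the two functions are bounded in $L^q$, independently of $\Lambda$. Hence $\|\Phi_\Lambda V\|_*=\|V\|_{L^q}\|\Phi_\Lambda e_1\|_*+O(1)$. \qed

\paragraph{Step 4: Proof of Proposition \ref{pr:amp}.}
Since $q>m_*$, there are $U\in C_c^\infty$ and a smooth stress $S$ in $\K$ such that the operator $L=\Div S(\na\,\cdot)$ satisfies
\begin{equation}\label{bad}
\int|U|^{q-2}U\cdot LU>0 .
\end{equation}
As $\K$ is convex, we may assume that $S=S_0$ outside a ball containing the support of $U$.

Take $a_i>0$ and $O_i\in SO(3)$ for $1\le i\le n$, and points $y_i$ far from each other. Let
$$
W(y)=\sum_ia_iO_i\,U\big(O_i^{-1}(y-y_i)\big).
$$
Let $\tilde L$ be the operator whose viscosities near $y_i$ are those of $S$ at $O_i^{-1}(y-y_i)$, and which has the stress $S_0$ elsewhere. By isotropy and locality, $\tilde L^jW$ is given by the same sum with $L^jU$ in place of $U$. We have $e^{s\tilde L}\in\T$ and
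$$
e^{\delta\tilde L}W=W+\delta\tilde LW+\int_0^\delta(\delta-s)e^{s\tilde L}\tilde L^2W\,ds .
$$
So (\ref{star}) gives $\|W+\delta\tilde LW\|_*\le\|W\|_*+\delta^2\|\tilde L^2W\|_*$. By Step 2, this means that
$$
\|\Phi(U+\delta LU)\|_*\le\|\Phi U\|_*+\delta^2\|\Phi L^2U\|_*
$$
whenever $\Phi$ takes the values $a_iO_i$ on the $n$ sets of a partition of $\Omega_\Lambda$ into sets of equal measure.

Such functions $\Phi$ approximate $\Phi_\Lambda$ in $L^q(\Omega_\Lambda)$, so the inequality holds for $\Phi_\Lambda$. Lemma \ref{le:fol} now gives
$$
\|U+\delta LU\|_{L^q}\le\|U\|_{L^q}+\delta^2\|L^2U\|_{L^q}\qquad\mbox{for all }\delta>0 .
$$
For small $\delta$ this contradicts (\ref{bad}). \qed

\paragraph{Step 5: The adjoint solution.}
We turn to Proposition \ref{pr:casc}. Take $P,E,E',e,e'$ from Proposition \ref{pr:amp}, and set
$$
M=\frac1{|E'|}\int_{E'}P(e\un_E)\cdot e',\qquad\beta=\frac{|E'|}{|E|}.
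$$
Then $M^m\beta>1$. Since $P$ is a contraction of $L^2$, we also have $M^2\beta\le1$. Hence $M>1$ and $\beta<1$.

Let $(b,S)$ be a control on $[0,s_0]$ that produces $P$, and let $\zeta$ solve the backward problem
$$
\partial_s\zeta+b\cdot\na\zeta+\Div S(\na\zeta)=0,\qquad\zeta(s_0)=e'\un_{E'} .
$$
By duality,
\begin{equation}\label{dual}
\int_E\zeta(0)\cdot e=M|E'| .
\end{equation}
Moreover $\zeta$ decays exponentially:
\begin{equation}\label{decay}
\sup_s\int e^{2|y|}|\zeta|^2+\int_0^{s_0}\!\!\int e^{2|y|}|\na\zeta|^2<\infty .
\end{equation}
To see this, let $\varphi=\min(|y|,R)$ and $\tilde\zeta=e^\varphi\zeta$, and multiply the equation by $e^{2\varphi}\zeta$. We have $S(\na\zeta):\na(e^{2\varphi}\zeta)=S[\na\tilde\zeta]-S[\tilde\zeta\otimes\na\varphi]$, and $b$ is bounded. So (\ref{korn}) and Gronwall's lemma give a bound independent of $R$.

\paragraph{Step 6: Mixing.}
Let $\mathcal C=[-1,1]^3$.

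\begin{lemm}\label{le:mix}
Let $w\in L^2(B_{20})$, and let $\varphi\in L^2$ be supported in $\mathcal C$. Let $H,H'\subset\mathcal C$ have the same measure, which lies in $(0,1]$. Denote by $a$ and $\bar a$ the means of $w$ on $H$ and on $\mathcal C\setminus H$. Then there are maps $\Psi\in\D_{20}$ for which $\int(w\circ\Psi^{-1})\cdot\varphi$ is arbitrarily close to
$$
a\cdot\int_{H'}\varphi+\bar a\cdot\int_{\mathcal C\setminus H'}\varphi .
$$
\end{lemm}

\pf By approximation in $L^2$, we may assume that $\varphi$ is constant on each set of a finite partition $(F_j)$ of $\mathcal C$ refining $\{H',\mathcal C\setminus H'\}$. Apply Lyapunov's convexity theorem to the nonatomic vector measure $(1,w)\,dy$, on $H$ and on $\mathcal C\setminus H$. We get a partition $(G_j)$ of $\mathcal C$ with $|G_j|=|F_j|$, such that the mean of $w$ on $G_j$ is $a$ if $F_j\subset H'$, and $\bar a$ otherwise. Lemma \ref{le:rear} concludes the proof. \qed

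\paragraph{Step 7: The iteration.}
Choose $M_1\in(1,M)$ and $\sigma\in(0,1)$ such that
\begin{equation}\label{gain}
M_1^m\beta^{1+2\sigma/3}>1 .
\end{equation}
Let
$$
A_n=A_0M_1^n,\qquad r_n=r_0\beta^{n/3},\qquad d_n=r_n^{1-\sigma}.
$$
We shall take $A_0$ large and then $r_0$ small. The constants $c,C$ below do not depend on $n$, $A_0$ or $r_0$.

For small $r_0$ we have $d_n\le1$, and the ball $B_{d_n/2}$ contains the images of $E$, $E'$ and of the supports of $b$ and $S-S_0$ under the dilation of ratio $r_n$. We can also choose $w(0)\in C_c^\infty$ equal to $A_0e$ on $r_0E$, with $\|w(0)\|_{L^2}\le1$. By (\ref{energy}), whatever the controls,
\begin{equation}\label{one}
\|w(s)\|_{L^2(B_{20})}\le1,\qquad\iint|\na w|^2\le1 .
\end{equation}

We construct the controls in stages, so that the following holds at the beginning of stage $n$:
\begin{quote}
There is a set $H_n\subset\mathcal C$ with $|H_n|=r_n^3|E|$ on which $w$ has a mean $a_n$ with $|a_n|\ge A_n$.
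\end{quote}
This is true for $n=0$. Assume it for some $n$, and choose $O\in SO(3)$ with $Oe=a_n/|a_n|$. Let $\zeta_n$ and $(b_n,S_n)$ be the images of $\zeta$ and $(b,S)$ under (\ref{scal}) with $r=r_n$. Let $\chi_n=\chi(\cdot/d_n)$, where $\chi\in C_c^\infty(B_1)$ satisfies $0\le\chi\le1$ and equals $1$ on $B_{1/2}$. The stage has two phases.

\medskip
\emph{First phase.} We use Lemma \ref{le:mix} with $H=H_n$, $H'=r_nOE$ and $\varphi=\chi_n\zeta_n(0)$. By (\ref{dual}), $a_n\cdot\int_{H'}\varphi=|a_n|M|E'|r_n^3$. By (\ref{one}) and (\ref{decay}), $|\bar a|\le1$ and $\|\varphi\|_{L^1}\le Cr_n^3$. So Lemma \ref{le:fast} provides a control, of positive duration at most $r_n^2$, at the end of which
$$
\int w\cdot\chi_n\zeta_n(0)\ge(M|E'|A_n-C)\,r_n^3 .
$$

\emph{Second phase.} We apply $(b_n,S_n)$ on an interval $I_n$ of length $s_0r_n^2$, and we shift the time variable of $\zeta_n$ accordingly. On the support of $\chi_n$ we have $\bar\rho=1$ and $b_n\cdot\na\chi_n=0$. Therefore
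$$
\frac d{ds}\int w\cdot\chi_n\zeta_n=\int S_n(\na\zeta_n):(w\otimes\na\chi_n)-\int S_n(\na w):(\zeta_n\otimes\na\chi_n).
$$
On the support of $\na\chi_n$ we have $|y|/r_n\ge r_n^{-\sigma}/2$. By (\ref{decay}) and (\ref{one}), the right-hand side has a norm in $L^1(I_n)$ at most $Cr_n^{3/2}\exp(-r_n^{-\sigma}/2)\le Cr_n^3$. If $A_0$ is large enough, we deduce
\begin{equation}\label{signal}
\int w(s)\cdot\chi_n\zeta_n(s)\ge(M|E'|A_n-C)\,r_n^3\ge A_{n+1}|E'|\,r_n^3\qquad\mbox{for }s\in I_n .
\end{equation}

At the end of $I_n$, the function $\chi_n\zeta_n$ equals $Oe'$ on $H_{n+1}=r_nOE'$ and vanishes elsewhere. Since $|H_{n+1}|=r_n^3|E'|=r_{n+1}^3|E|$, inequality (\ref{signal}) gives the induction hypothesis at rank $n+1$.

\paragraph{Step 8: Conclusion.}
The total duration $s_\infty$ is at most $(1+s_0)\sum r_n^2<\infty$. The viscosities take only the values of those of $S$ and $S_0$, so they are bounded.

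For $j\ge2$, (\ref{decay}) gives $\|\zeta_n(s)\|_{L^{j'}}\le Cr_n^{3/j'}$, where $j'$ is the conjugate exponent. By (\ref{signal}) and H\"older's inequality,
$$
\int_{I_n}\!\int_{B_{d_n}}|w|^j\ge c\,A_n^j\,r_n^5 .
$$
With $j=m$, the general term of the series in (\ref{casc}) is at least $cA_n^mr_n^{3+2\sigma}$. With $j=5m/3$, the integral over $I_n$ is at least $c(A_n^mr_n^3)^{5/3}$. Both tend to infinity by (\ref{gain}). This proves Proposition \ref{pr:casc}. \qed

\section{Proofs of the theorems}

\noindent{\bf Proof of Theorem \ref{th:est}:}
The hypotheses at the exponent $m$ imply those at every exponent in $(2,m)$. If $m\le3$, then $J\le\E$ and Proposition \ref{pr:mom} applies. If $m>3$, then $J$ is bounded by the conclusion of Proposition \ref{pr:mom} at the exponent $m-1$, for which $\varpi=\nu$. The first part follows by induction.

For the second part, let $r'<3$ be the conjugate exponent of $r$. Suppose that $u\in L^n(t_1,T;L^{3n})$ for some $n\in[2,m)$ and $t_1<t_0$. This is the case for $n=2$ and $t_1=0$. For almost every $t_2\in(t_1,t_0)$,
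$$
\int\rho|u|^{3n/r'}(t_2)\le\|\rho(t_2)\|_{L^r}\|u(t_2)\|_{L^{3n}}^{3n/r'}<\infty .
$$
We apply the first part from such a time $t_2$, with the exponent $\min(m,3n/r')$. Since $3/r'>1$, we reach $m$ in finitely many steps. \qed

\noindent{\bf Proof of Theorem \ref{th:blow}:}
Let $w$ be given by Proposition \ref{pr:casc}. Choose a smooth function $\ell\ge1$ on $[0,s_\infty)$ with $\ell(0)=1$ and $\ell=1/d_n$ on $I_n$. Define new variables by $dt=ds/\ell$ and $x=\ell y$. The final time $T$ is at most $s_\infty$. Set
$$
u(t,x)=w(s,y),\qquad\rho(t,x)=\ell^{-3}\bar\rho(y),\qquad v(t,x)=\frac{d\ell}{dt}\,y+\ell^2b(s,y),
$$
and let the viscosities at $(t,x)$ be those of the control at $(s,y)$. The continuity equation holds because $\Div(\bar\rho b)=0$. Moreover
$$
\rho(\dt u+v\cdot\na_xu)=\ell^{-2}\bar\rho\,(\partial_sw+b\cdot\na_yw)=\Div_xS(\na_xu).
$$
Thus (\ref{sys}) holds, with $0<\rho\le1$ and constant finite mass.

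The change of variables preserves $\E$, the norm of $L^2L^6$, and each term of (\ref{suit}). So $u$ is suitable, by (\ref{energy}) and by Lemma \ref{le:cons} applied to $w$ on each interval of smoothness. Finally $dx\,dt=\ell^2\,dy\,ds$, whence
$$
\int_0^T\!\!\int_{B_1}|u|^m\,dx\,dt\ge\sum_nd_n^{-2}\int_{I_n}\!\int_{B_{d_n}}|w|^m\,dy\,ds=\infty .
$$
\qed

\noindent{\bf Remark:} If $\rho$ is bounded below on a ball $B$, then (\ref{concl}) and interpolation give $u\in L^{5m/3}((0,T)\times B)$. The threshold $5m_*/3$ is optimal too. Indeed $w$ itself solves (\ref{sys}) with a divergence-free velocity and with density $1$ on $B_{20}$, and it satisfies (\ref{casc}).

\medskip
\noindent{\bf Proof of Theorem \ref{th:val}:}
We start with an observation. Suppose that $\K$ contains the half-line through $(\mu_0,\lambda_0)$, and that $Q_\theta(\xi,e_1)<0$ for these viscosities and some $\xi$. Take $V\in C_c^\infty$ with $V(0)=e_1$ and $\na V(0)=\xi$. Take the viscosities $(1+n\chi)(\mu_0,\lambda_0)$, where $\chi\ge0$ is a bump function supported close to $0$. For large $n$ we have $\int Q_\theta(V)<0$. By Lemma \ref{le:V}, $1-2/m_*\le\theta$.

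(i) By (\ref{Qpos}) and (\ref{UV}), $m_*(\K_\kappa)\ge m_\kappa$. If $\theta>\theta_\kappa$, then (\ref{square}) gives $Q_\theta(\xi_0,e_1)<0$ on the half-line $k=\kappa$, and the observation applies.

(ii) If $\K$ is bounded, then $Q_\theta\ge S[\xi]-C\theta^2|\xi|^2$. By (\ref{korn}), $\int Q_\theta(V)\ge0$ for small $\theta$, so $m_*>2$. For the law (II), let $\xi=e_1\otimes e_2-e_2\otimes e_1$. Then $S[\xi]=0$ and $Q_\theta(\xi,e_1)=-\theta^2\mu_0<0$ for all $\theta>0$. The observation gives $m_*=2$.

(iii) This is proved in Appendix \ref{ap:const}. \qed

\appendix
\section{Proof of Lemma \ref{le:rear}}\label{ap:rear}

Cut $[-R,R]^3$ into $n^3$ equal cells. For large $n$, up to sets of small measure, the $F_j$ are disjoint unions of cells, and so are the $G_j$, with the same number of cells in $F_j$ and $G_j$. Inside each cell, take a closed concentric cube that fills all but a small fraction of it. It suffices to realize any permutation of these cubes by translations.

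Suppose that a cube can slide by a vector $a$ without touching the others. Let $\chi$ be a cutoff function equal to $1$ near the region swept by this cube, and to $0$ near the other cubes. The flow of $\frac12\mathrm{curl}(\chi\,a\times y)$ performs the slide and fixes the other cubes.

Now lift the cubes out one at a time, starting with the top layer. Park them in $[-3R,3R]^2\times[3R,9R]$, on a lattice whose mesh is three cell widths, so that every site can be reached along free corridors. Then bring them to their new cells, starting with the bottom layer. All these moves take place inside $B_{20R}$. \qed

\section{Proof of Theorem \ref{th:val}(iii)}\label{ap:const}

For constant viscosities the integral in (\ref{diss}) depends only on the operator, so we may take $S(\xi)=\xi+\tau(\tr\xi)I$. The argument works for all $\tau>-1$ with $\tau\ne0$. Let
$$
c=\frac\tau{2+\tau}\in(-1,1)\setminus\{0\},\qquad\theta^2=1-c^2 .
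$$
We construct a smooth, periodic, nowhere vanishing field $V$ with $\langle Q_\theta(V)\rangle<0$, where $\langle\cdot\rangle$ is the mean over a period. This is enough. Indeed the mean stays negative for a slightly smaller $\theta$, and for $0\le\chi\in C_c^\infty$,
$$
\int Q_\theta\big(\chi(\cdot/\ell)V\big)=\ell^3\|\chi\|_{L^2}^2\langle Q_\theta(V)\rangle+o(\ell^3)\qquad\mbox{as }\ell\to\infty .
$$
Lemma \ref{le:V} then gives $1-2/m_*<\sqrt{1-c^2}$.

\paragraph{Step 1: An identity.}
In an orthonormal frame whose first vector is $\omega$, let $X=\xi_{11}$, $\xi'=(\xi_{12},\xi_{13})$ and $\xi''=(\xi_{21},\xi_{31})$. Let $\xi_\perp$ be the remaining $2\times2$ block, and $Y=\tr\xi_\perp$. Then
$$
N(\xi)=2XY-2\xi'\cdot\xi''+2\det\xi_\perp .
$$
If $\xi_\perp$ is symmetric, then $|\xi_\perp|^2=Y^2-2\det\xi_\perp$. Since $\tau-c=c(1+\tau)$, we obtain in that case
\begin{equation}\label{sos}
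Q_\theta-cN=|c\xi'+\xi''|^2+(1+\tau)(cX+Y)^2-2(1+c)\det\xi_\perp .
\end{equation}

\paragraph{Step 2: The test field.}
Write the space variable as $(x',z)\in\R^2\times\R$. Let $\na'$ be the gradient in $x'$, and $\mathcal W=\Delta_{x'}-\partial_z^2$. Take smooth $2\pi$-periodic functions $\psi(x',z)$, $\varphi(x',z)$ and $\eta(x')$, with $\mathcal W\psi=0$. For small $\eps$ set
$$
\Psi=z+\eps\psi+\eps^2\varphi,\qquad\omega=\frac{\na\Psi}{|\na\Psi|},\qquad V=|\na\Psi|^{-1/c}e^{\eps^2\eta}\,\omega .
$$
For $\xi=\na V$, the block $\xi_\perp$ is $|V|$ times the second fundamental form of the level surfaces of $\Psi$. It is therefore symmetric, and $\det\xi_\perp=|V|^2\Gamma$, where
$$
\Gamma=\eps^2\det\na'^2\psi+O(\eps^3)
$$
is the Gauss curvature of these surfaces.

Let $\Pi$ be the projection onto $\omega^\perp$. We have $\xi'=|V|\,\Pi\na\log|V|$ and $\xi''=|V|\,\Pi\na\log|\na\Psi|$. Hence
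$$
c\xi'+\xi''=c\,\eps^2|V|\,\Pi\na\eta .
$$
Similarly,
\begin{eqnarray*}
\frac{cX+Y}{|V|}&=&c\,\eps^2\,\omega\cdot\na\eta+\frac{\Delta\Psi-2\,\omega\cdot(\na^2\Psi)\omega}{|\na\Psi|}\\
&=&\eps^2\big(\mathcal W\varphi-2\partial_z|\na'\psi|^2\big)+O(\eps^3).
\end{eqnarray*}

We have $\langle\Gamma\rangle=0$, because $2\Gamma=N(\na\omega)$. We also have $\langle\Gamma|\na\Psi|\rangle=0$, by the coarea formula and the Gauss--Bonnet theorem, since the level surfaces are graphs over the two-dimensional torus. With $\gamma=-2/c$,
$$
|V|^2=1+\gamma(|\na\Psi|-1)+\eps^2\Big(2\eta+\frac{\gamma(\gamma-1)}2(\partial_z\psi)^2\Big)+O(\eps^3).
$$
As $\langle N(\na V)\rangle=0$, identity (\ref{sos}) gives $\langle Q_\theta(V)\rangle=\eps^4(T_1+T_2+T_3)+O(\eps^5)$, where
\begin{eqnarray*}
T_1&=&(1+\tau)\big\langle(\mathcal W\varphi-2\partial_z|\na'\psi|^2)^2\big\rangle,\\
T_2&=&\big\langle c^2|\na'\eta|^2-4(1+c)\,\eta\det\na'^2\psi\big\rangle,\\
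T_3&=&-(1+c)\gamma(\gamma-1)\big\langle(\partial_z\psi)^2\det\na'^2\psi\big\rangle .
\end{eqnarray*}

\paragraph{Step 3: A superposition of many waves.}
Let $R=5^j$, and let $\Sigma$ be the set of $k\in\mathbb Z^2$ with $|k|=R$ and argument in $[0,\pi)$. It has $n=4j+2$ elements. Take
$$
\psi=\sum_{k\in\Sigma}\cos\alpha_k,\qquad\alpha_k=Rz+k\cdot x' .
$$
Then $\mathcal W\psi=0$, and
$$
\partial_z|\na'\psi|^2=R\sum_{k,l}(k\cdot l)\sin(\alpha_k+\alpha_l),\qquad
\det\na'^2\psi=\frac12\sum_{k,l}(k\wedge l)^2\cos\alpha_k\cos\alpha_l .
$$

The operator $\mathcal W$ multiplies $\sin(\alpha_k+\alpha_l)$ by $|k-l|^2$. So we can choose $\varphi$ to cancel all the terms with $k\ne l$ in $T_1$. What remains is $-2R^3\sum_k\sin2\alpha_k$, and
$$
T_1=2(1+\tau)\,nR^6 .
$$

Next, $T_3$ is a combination of means $\langle\sin\alpha_{k_1}\sin\alpha_{k_2}\cos\alpha_{k_3}\cos\alpha_{k_4}\rangle$ with $k_3\ne k_4$. Such a mean vanishes unless two of the four vectors have the same sum as the other two. Since $\Sigma$ lies on a circle and contains no antipodal pair, this forces $\{k_1,k_2\}=\{k_3,k_4\}$. The mean is then $\frac14\langle\sin2\alpha_{k_3}\sin2\alpha_{k_4}\rangle=0$. Hence $T_3=0$.

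Finally, the average of $\det\na'^2\psi$ in $z$ is
$$
H(x')=\frac14\sum_{k,l}(k\wedge l)^2e^{i(k-l)\cdot x'} .
$$
Up to signs, $\Sigma$ is invariant under the rotation of angle $\pi/2$. Since $\sin^4+\cos^4\ge1/2$, we have $\sum_l(k\wedge l)^4\ge nR^8/4$ for each $k$. The coefficients in $H$ are nonnegative, so $\langle H^2\rangle\ge n^2R^8/64$. Choose $\eta=(1+c)H/(2c^2R^2)$. Its frequencies have length at most $2R$, and therefore
$$
T_2\le-\frac{(1+c)^2}{c^2R^2}\langle H^2\rangle\le-\frac{(1+c)^2}{64c^2}\,n^2R^6 .
$$
Thus $T_1+T_2+T_3<0$ when $j$ is large. For such a $j$, we get $\langle Q_\theta(V)\rangle<0$ when $\eps$ is small. \qed

\end{document}
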